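\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Cor}[Def]{Corollary}
\newtheorem{theo}{Theorem}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\kk}{\Bbbk}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\lP}{\mathcal{P}}
\newcommand{\cQ}{\mathsf{Q}}
\newcommand{\cR}{\mathsf{R}}
\newcommand{\cl}{\mathsf{cl}}
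\newcommand{\hV}{\widehat{V}}
\newcommand{\hW}{\widehat{W}}
\newcommand{\hH}{\widehat{H}}
\newcommand{\hR}{\widehat{R}}
\newcommand{\Vb}{\widehat{V}^{\otimes\beta}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\modfg}{\text{-}\mathrm{mod}_{\mathrm{fg}}}
\newcommand{\modfd}{\text{-}\mathrm{mod}_{\mathrm{fd}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Cok}{Cok}
\DeclareMathOperator{\Pro}{Pro}

\title[Rigidity and Schur-Weyl duality]
{Rigidity and quantum affine Schur-Weyl duality of Dynkin quiver types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Q$ be a Dynkin quiver. Fujita proved that Kang-Kashiwara-Kim's
functor from finite-dimensional modules over the completed quiver Hecke
algebras to Hernandez-Leclerc's category $\Cc_Q$ is an equivalence.
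We give a short proof, in which the necessary $\Hom$ and $\Ext^1$ groups
are computed by moving a dual module around a tensor product.
No cellular or highest weight structure is involved.
We then deduce Fujita's theorem that a completed convolution algebra of
a graded quiver variety is affine quasi-hereditary and that its
finite-dimensional modules form a block of $\Cc_Q$.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection{}
Let $Q$ be a quiver of type $\mathrm{ADE}$ and $\g$ the corresponding
simple Lie algebra. Hernandez-Leclerc~\cite{HL15} attached to $Q$ a
monoidal category $\Cc_Q=\bigoplus_{\beta\in\cQ^+}\Cc_{Q,\beta}$ of
finite-dimensional modules over the quantum loop algebra $U_q(L\g)$.
A second monoidal category $\Mm_Q=\bigoplus_\beta\Mm_{Q,\beta}$ consists
of the finite-dimensional modules over the completed quiver Hecke
algebras $\hH_Q(\beta)$. Kang-Kashiwara-Kim~\cite{KKK18,KKK15} connected
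the two by an exact monoidal functor $\F_Q\colon\Mm_Q\to\Cc_Q$, which is
bijective on the classes of simple modules. On $\Mm_{Q,\beta}$ it is
given by a bimodule $\Vb$.

There is also a geometric algebra attached to $\beta$, the central
completion $\Aa_\beta=\widehat{\mathcal K}^{\mathbb G(\beta)}(Z^\bullet_\beta)$
of the equivariant $K$-group of a Steinberg type graded quiver variety.
It receives a homomorphism $\Phi$ from $U_q(L\g)$ by
Nakajima~\cite{Nakajima01}. The purpose of this paper is to give simpler
proofs of the two main results of Fujita~\cite{Fujita17}.

\begin{theo}[= Theorems~\ref{Thm:block} and \ref{Thm:hw}]\label{theo:main}
For every $\beta\in\cQ^+$, we have the following.
\begin{enumerate}
\item The pullback along $\Phi$ is an equivalence
$\Aa_\beta\modfd\simeq\Cc_{Q,\beta}$.
\item The algebra $\Aa_\beta$ is affine quasi-hereditary, and
$\Aa_\beta\modfg$ is an affine highest weight category for the Nakajima
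order. Its standard, proper standard and proper costandard modules pull
back to the deformed local Weyl modules, the local Weyl modules and the
dual local Weyl modules respectively.
\end{enumerate}
\end{theo}

\begin{theo}[= Theorem~\ref{Thm:equiv}]\label{theo:equiv}
The functor $\F_Q\colon\Mm_Q\to\Cc_Q$ is a monoidal equivalence.
\end{theo}

The difficulty in both theorems is to control all the extensions between
$U_q(L\g)$-modules in $\Cc_Q$. In \cite{Fujita17}, this is done by
matching a stratification of the quiver variety with the affine cellular
structure of the modified quantum loop algebra
\cite{BN04,Nakajima15}. Theorem~\ref{theo:equiv} is then obtained from
Theorem~\ref{theo:main} by tilting theory. Fujita~\cite{Fujita20} later
replaced this second step by a geometric realization of $\Vb$.
Naoi~\cite{Naoi21} found an algebraic proof of Theorem~\ref{theo:equiv},
valid also outside type $\mathrm{ADE}$, in which $\Aa_\beta$ is replaced
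by the commutant of $\hH_Q(\beta)$ on $\Vb$. His proof again rests on
the affine cellular structure and on affine highest weight categories.

\subsection{}
We prove Theorem~\ref{theo:equiv} first, by computing the extensions
directly. Let $V_i$ be the $\ell$-fundamental module attached to the
simple root $\alpha_i$, and $\hV_i$ its formal deformation. We show that
\begin{equation}\label{Eq:intro}
\Ext^1(\hV_{i_1}\otimes\cdots\otimes\hV_{i_d},\,
V_{j_1}\otimes\cdots\otimes V_{j_d})=0
\end{equation}
for two sequences of the same weight, and we find the dimension of the
corresponding $\Hom$ space. By adjunction, the factor $V_{j_1}$ becomes
a dual module on the left. We move this dual past the $\hV_i$ with
$R$-matrices. Each factor with $i=j_1$ contributes a term of the same
shape with smaller $d$. One more term remains, in which the dual has
passed all the factors. It can be sent around both tensor products any
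number of times without meeting a pole, and each turn shifts its
spectral parameter by $q^{-2h}$. Since a fixed module has extensions
with only finitely many $\ell$-fundamental modules, this last term is
zero. Theorem~\ref{theo:equiv} then follows from the snake lemma.

Theorem~\ref{theo:equiv} implies that $U_q(L\g)$ has dense image in the
commutant of $\hH_Q(\beta)$. From this we see that $\Aa_\beta$ modulo
torsion is that commutant. So the only new geometric fact required for
Theorem~\ref{theo:main} is that $\Aa_\beta$ is torsion-free. We never
have to match strata with $\ell$-weights, or to determine the action of
$U_q(L\g)$ on the $K$-group of a stratum.

\subsection{Remark}
Like \cite{Fujita17,Naoi21}, we start from the properties of $\F_Q$
established in \cite{KKK18,KKK15} and from basic facts on Weyl modules.
We also use the known orders of the poles of normalized $R$-matrices
(Theorem~\ref{Thm:poles}). They imply the hypothesis made in
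\cite{Fujita17} for type $\mathrm E$, so our statements are
unconditional. Nakajima's tensor product theorem~\cite{Nakajima01t} and
the highest weight structure for quiver Hecke algebras
\cite{Kato14,BKM14}, which are both used in \cite{Fujita17}, enter only
in the proof of Theorem~\ref{theo:main}. No result of
\cite{Fujita17,Fujita20,Naoi21} is used.

Several ideas come from earlier work. The pattern of poles that we
exploit is part of the notion of a strong duality datum of
Kashiwara-Kim-Oh-Park~\cite{KKOP20}, who also studied duals of
affinizations in pro-categories~\cite{KKOP23}. Lemma~\ref{Lem:exchange}
is a module-theoretic form of the boson relation in \cite{HL15}. Sending
one factor around a tensor product to shift its parameter is the
mechanism of the quantum Knizhnik-Zamolodchikov equation~\cite{FR92}.
The use of the commutant is due to Naoi~\cite{Naoi21}. Our proof of
torsion-freeness uses torus actions on slices in the manner of
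\cite{DLP88,Nakajima01}. It is a $K$-theoretic substitute for the Morita
equivalence obtained from the decomposition theorem in
\cite{Fujita17,Fujita20}; compare also \cite{ES21}.

\subsection*{Organization}
Section~\ref{Sec:prelim} collects facts on quantum loop algebras.
Section~\ref{Sec:ext} contains the computation \eqref{Eq:intro}.
We prove Theorem~\ref{theo:equiv} in Section~\ref{Sec:KKK} and
Theorem~\ref{theo:main} in Section~\ref{Sec:conv}.

\subsection*{Convention}
Algebras are defined over $\kk=\overline{\mathbb Q(q)}$ and varieties
over $\C$. We write $A\modfg$ and $A\modfd$ for the categories of
finitely generated and of finite-dimensional left $A$-modules. All
$K$-groups and representation rings are tensored with $\kk$.

\section{Representations of quantum loop algebras}\label{Sec:prelim}

In this section, we fix notation and recall what we need on Weyl modules
and $R$-matrices. The normalizations are those of \cite{Fujita17}.

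\subsection{Weyl modules}\label{Ssec:Weyl}
Let $I$ be the vertex set of $Q$, $\cR^+$ the set of positive roots,
$\cQ^+=\sum_{i}\Z_{\ge0}\alpha_i$ and $h$ the Coxeter number. Define
$i^*$ by $\alpha_{i^*}=-w_0\alpha_i$. Let $\Cc_\g$ be the category of
finite-dimensional type $1$ modules over the Hopf algebra
$U_q=U_q(L\g)$, and $\one$ its unit object. The duals $X^*$ and ${}^*X$
are defined by the antipode and by its inverse respectively. Thus we
have the evaluation $X^*\otimes X\to\one$ and the coevaluation
$\one\to X\otimes X^*$. We write $D^k$ for the $k$-th iterate of $(-)^*$.

The lattice of $\ell$-weights has a basis
$\{\varpi_{i,a}\}_{i\in I,a\in\kk^\times}$, and $\lP^+$ denotes the
monoid generated by this basis. The map
$\cl\colon\varpi_{i,a}\mapsto\varpi_i$ sends an $\ell$-weight to its
ordinary weight. In the \emph{Nakajima order}, $\mu\le\lambda$ means
that $\lambda-\mu$ is a sum of elements
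$\varpi_{i,aq}+\varpi_{i,aq^{-1}}-\sum_{j\sim i}\varpi_{j,a}$.
The simple objects of $\Cc_\g$ are the $\ell$-highest weight modules
$L(\lambda)$, $\lambda\in\lP^+$. Those of the form $L(\varpi_{i,a})$ are
called \emph{$\ell$-fundamental}. We extend
$\varpi_{i,a}^*:=\varpi_{i^*,aq^{-h}}$ additively and denote the inverse
map by $\lambda\mapsto{}^*\lambda$.

\begin{Thm}[\cite{CP01,CM05,FR99,FM01,Nakajima01}]\label{Thm:Weyl}
Let $\lambda=\sum_k\varpi_{i_k,a_k}\in\lP^+$.
\begin{enumerate}
\item Among the modules in $\Cc_\g$ generated by an $\ell$-highest
weight vector of $\ell$-weight $\lambda$, there is a universal one, the
\emph{local Weyl module} $W(\lambda)$. It has $L(\lambda)$ as a
composition factor once, and its other factors are $L(\mu)$ with
$\mu<\lambda$.
\item The Grothendieck ring of $\Cc_\g$ is commutative, and
$[W(\lambda)]=\prod_k[L(\varpi_{i_k,a_k})]$. In particular,
$W(\varpi_{i,a})$ is simple.
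\item We have $L(\lambda)^*\cong L(\lambda^*)$. Hence
$[W(\lambda)^*]=[W(\lambda^*)]$ by (2).
\end{enumerate}
\end{Thm}

The next lemma is well known (cf.~\cite{CM05}).

\begin{Lem}\label{Lem:link}
If $\Ext^1(L(\lambda),L(\mu))\neq0$, then $L(\mu)$ is a composition
factor of $W(\lambda)$, or $L(\lambda)$ is a composition factor of
$W(\mu)$.
\end{Lem}

\begin{proof}
We may assume $\lambda\ne\mu$. Take a non-split sequence
$0\to L(\mu)\to X\to L(\lambda)\to0$. If $\cl(\lambda)\not<\cl(\mu)$,
the $\ell$-weight space $X_\lambda$ is a line, and no
$\cl(\lambda)+\alpha_i$ is a weight of $X$. So $X_\lambda$ is spanned by
an $\ell$-highest weight vector. It generates $X$ because the sequence
does not split, and $X$ is a quotient of $W(\lambda)$. If
$\cl(\lambda)<\cl(\mu)$, the same argument shows that $X^*$ is a
quotient of $W(\mu^*)$, and we apply Theorem~\ref{Thm:Weyl}~(3).
\end{proof}

\begin{Cor}\label{Cor:finite}
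For each $Y\in\Cc_\g$, we have $\Hom(L,Y)=\Ext^1(L,Y)=0$ for all but
finitely many $\ell$-fundamental modules $L$.
\end{Cor}

\begin{proof}
We may assume $Y=L(\mu)$. Since $L$ is its own local Weyl module, both
groups vanish unless $L$ is a composition factor of $W(\mu)$.
\end{proof}

\subsection{The category $\Cc_Q$ and $R$-matrices}
Let $M(\alpha)$ be the indecomposable representation of $Q$ of dimension
vector $\alpha\in\cR^+$. A height function on $Q$ identifies the
vertices of the Auslander-Reiten quiver of $D^b(\C Q\modfd)$ with a
subset of $I\times\Z$, and the shift functor acts by
$(i,p)\mapsto(i^*,p+h)$; see \cite[Section 2]{HL15}. If an
indecomposable object $M$ sits at $(i,p)$, we set
$\varpi_M:=\varpi_{i,q^p}$ and $V(M):=L(\varpi_M)$. Then
$V(M)^*\cong V(M[-1])$. We put
\[
V_i:=V(M(\alpha_i)),\qquad
\lP^+_{Q,\beta}:=\Bigl\{\sum_{\alpha\in\cR^+}m_\alpha\varpi_{M(\alpha)}
\Bigm| m_\alpha\in\Z_{\ge0},\ \sum_\alpha m_\alpha\alpha=\beta\Bigr\}.
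\]
The category $\Cc_{Q,\beta}$ is the Serre subcategory of $\Cc_\g$
generated by the $L(\lambda)$ with $\lambda\in\lP^+_{Q,\beta}$, and
$\Cc_Q$ is the Serre subcategory generated by all the $\Cc_{Q,\beta}$.

For an $\ell$-fundamental module $V$, let $\hV=V\otimes\kk[\![t]\!]$ be
the module obtained by multiplying its spectral parameter by $1+t$. If
$V'$ is another $\ell$-fundamental module, the \emph{normalized
$R$-matrices} are mutually inverse $\kk(\!(t)\!)$-linear
$U_q$-isomorphisms
\[
(\hV\otimes V')[t^{-1}]\rightleftarrows(V'\otimes\hV)[t^{-1}]
\]
which exchange the products of the highest weight vectors. If neither
has a pole at $t=0$, then $V\otimes V'$ is simple
\cite{AK97,Kashiwara02}. The poles were computed type by type in
\cite{DO94,KKK15,OS19}, independently of the theorems reproved here.
The result has the following uniform expression.

\begin{Thm}[{\cite[Theorem 1.2]{Fujita22}}]\label{Thm:poles}
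For $V=V(M)$ and $V'=V(M')$, the orders of the poles at $t=0$ of the two
normalized $R$-matrices are $\dim\Ext^1(M',M)$ and $\dim\Ext^1(M,M')$,
computed in $D^b(\C Q\modfd)$.
\end{Thm}

In particular, $V_i\otimes V_i$ is simple, and the poles between $V_i$
and $V_j$ are at most simple. For $k\ge1$, the sum of the two pole
orders between $V_i$ and $D^kV_j$ is
\begin{equation}\label{Eq:poles}
\dim\Ext^{1+k}_{\C Q}(M(\alpha_j),M(\alpha_i))
+\dim\Ext^{1-k}_{\C Q}(M(\alpha_i),M(\alpha_j))=\delta_{k,1}\delta_{i,j},
\end{equation}
since $\C Q$ is hereditary.

\section{Extensions between tensor products}\label{Sec:ext}

In this section, we carry out the main computation.

\subsection{Pro-finite modules}
Let $\Pro\Cc_\g$ be the category of topological $U_q$-modules which are
inverse limits of objects of $\Cc_\g$, with continuous homomorphisms. It
is abelian, being dual to the category of unions of objects of $\Cc_\g$.
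It contains $\Cc_\g$ as a Serre subcategory, and it contains each
$\hV_i$. From now on, $\Hom=\Ext^0$ and the Yoneda group $\Ext^1$ of
$U_q$-modules are taken in $\Pro\Cc_\g$. The symbol $\otimes$ denotes
the completed tensor product, which is exact.

For $V\in\Cc_\g$, evaluation and coevaluation give adjunctions between
exact functors. Hence, for $n=0,1$, we have
\begin{equation}\label{Eq:adj}
\begin{aligned}
\Ext^n(X\otimes V,Y)&\cong\Ext^n(X,Y\otimes V^*),\\
\Ext^n(X,V\otimes Y)&\cong\Ext^n(V^*\otimes X,Y).
\end{aligned}
\end{equation}
Let $Y$ be finite-dimensional. Then every homomorphism $X\to Y$ factors
through a finite-dimensional quotient of $X$. Likewise, every extension
$0\to Y\to X'\to X\to0$ is pulled back from such a quotient, as we see
by dividing $X'$ by an open submodule which meets $Y$ trivially.

For a sequence $\ii=(i_1,\ldots,i_d)$ in $I$, we put
\[
V_\ii:=V_{i_1}\otimes\cdots\otimes V_{i_d},\qquad
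\hV_\ii:=\hV_{i_1}\otimes\cdots\otimes\hV_{i_d}.
\]
The module $\hV_\ii$ is free over $\kk[\![t_1,\ldots,t_d]\!]$. Its
quotients by the powers of the maximal ideal are iterated extensions of
copies of $V_\ii$.

\subsection{Moving a dual module}

\begin{Lem}\label{Lem:exchange}
For $i,j\in I$ and $k\ge1$, there is an injective
$\kk[\![t]\!]$-linear homomorphism
\[
r\colon\hV_i\otimes D^kV_j\to D^kV_j\otimes\hV_i.
\]
Its cokernel is $\one$ if $k=1$ and $i=j$, and is zero otherwise.
\end{Lem}

\begin{proof}
By \eqref{Eq:poles}, the normalized $R$-matrix is an isomorphism unless
$k=1$ and $i=j$. In that case, write $V=V_i$. One of the two normalized
$R$-matrices is regular and the other has a simple pole. Multiplying the
latter by $t$, we get
\[
r\colon\hV\otimes V^*\to V^*\otimes\hV,\qquad
r'\colon V^*\otimes\hV\to\hV\otimes V^*
\]
with $rr'=t$ and $r'r=t$, both non-zero modulo $t$. They are injective,
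and $r'(y)$ is divisible by $t$ if and only if $y$ lies in the image of
$r$. Thus $\Cok r$ is the image of the reduction of $r'$ modulo $t$.
This reduction is a non-zero element of
\[
\Hom(V^*\otimes V,V\otimes V^*)\cong\End(V\otimes V)=\kk,
\]
where we used \eqref{Eq:adj}. It is therefore a multiple of the
composite $V^*\otimes V\to\one\to V\otimes V^*$, whose image is $\one$.
\end{proof}

\begin{Lem}\label{Lem:rotate}
For any sequences $\ii,\jj$ and any $j\in I$, we have
$\Ext^n(\hV_\ii\otimes V_j^*,V_\jj)=0$ for $n=0,1$.
\end{Lem}

\begin{proof}
Put $X=\hV_\ii$, $Y=V_\jj$ and $V=V_j$. For $m\ge2$, the module $D^mV$
commutes with $X$ and with $Y$ up to isomorphism, by
Lemma~\ref{Lem:exchange} and its reduction modulo $t$. Together with
\eqref{Eq:adj}, this gives for every $k\ge1$
\begin{align*}
\Ext^n(X\otimes D^kV,Y)
&\cong\Ext^n(X,Y\otimes D^{k+1}V)\cong\Ext^n(X,D^{k+1}V\otimes Y)\\
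&\cong\Ext^n(D^{k+2}V\otimes X,Y)\cong\Ext^n(X\otimes D^{k+2}V,Y).
\end{align*}
So it suffices to show that this group vanishes for large $k$. The
$\ell$-fundamental modules $D^kV$ are pairwise non-isomorphic. By
Corollary~\ref{Cor:finite}, we have
\[
\Ext^n(V_\ii\otimes D^kV,Y)\cong\Ext^n(D^kV,{}^*V_\ii\otimes Y)=0
\]
for large $k$. The vanishing passes to iterated extensions of
$V_\ii\otimes D^kV$, and hence to $X\otimes D^kV$.
\end{proof}

For $\beta=\sum_id_i\alpha_i\in\cQ^+$, put $d:=\sum_id_i$ and
$\beta!:=\prod_id_i!$. Let $I^\beta$ be the set of sequences $\ii$ with
$\alpha_{i_1}+\cdots+\alpha_{i_d}=\beta$. It has $d!/\beta!$ elements.

\begin{Prop}\label{Prop:key}
For $\ii,\jj\in I^\beta$, we have
\[
\dim\Hom(\hV_\ii,V_\jj)=\beta!,\qquad\Ext^1(\hV_\ii,V_\jj)=0.
\]
\end{Prop}

\begin{proof}
We use induction on $d$. For $d=0$, we need $\Ext^1(\one,\one)=0$. This
holds because the Chevalley generators $e_i,f_i$ $(i\in I\cup\{0\})$
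have non-zero weights, and so act by zero on any such extension.

Let $d>0$ and write $\jj=(j,\jj')$. Moving $V_j^*$ past the factors of
$\hV_\ii$ one at a time by Lemma~\ref{Lem:exchange}, we get an exact
sequence
\[
0\to\hV_\ii\otimes V_j^*\to V_j^*\otimes\hV_\ii\to N\to0.
\]
Here $N$ has a filtration with $d_j$ layers $\hV_{\ii'}$, one for each
way of deleting an entry $j$ from $\ii$. By \eqref{Eq:adj} and
Lemma~\ref{Lem:rotate}, we have
\[
\Ext^n(\hV_\ii,V_\jj)\cong\Ext^n(V_j^*\otimes\hV_\ii,V_{\jj'})
\cong\Ext^n(N,V_{\jj'})\qquad(n=0,1).
\]
By the induction hypothesis, the last group is zero for $n=1$, and has
dimension $d_j\cdot(\beta-\alpha_j)!=\beta!$ for $n=0$.
\end{proof}

\section{Kang-Kashiwara-Kim's functor}\label{Sec:KKK}

In this section, we deduce Theorem~\ref{theo:equiv} from
Proposition~\ref{Prop:key}.

\subsection{Quiver Hecke algebra and the functor}
Let $\hH=\hH_Q(\beta)$ be the quiver Hecke algebra with generators
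$e(\ii)$ $(\ii\in I^\beta)$, $x_1,\ldots,x_d$ and
$\tau_1,\ldots,\tau_{d-1}$, completed along its grading. We put
$\Mm_{Q,\beta}:=\hH\modfd$. The direct sum $\Mm_Q$ of these categories
is monoidal under the convolution product $\circ$. By \cite{KL09}, each
$\hH e(\jj)$ is a free right $\kk[\![x_1,\ldots,x_d]\!]$-module of rank
$d!$, and $\hH$ is finite over its center
\[
\hR=\kk[\![x_{i,s}\mid i\in I,\ 1\le s\le d_i]\!]^{\prod_i\mathfrak S_{d_i}}.
\]
We denote the maximal ideal of $\hR$ by $\rr$. The module
\[
L_\jj:=\hH e(\jj)\Big/\sum_k\hH e(\jj)x_k\qquad(\jj\in I^\beta)
\]
has dimension $d!$, and it is a convolution product of one-dimensional
modules. Every simple module contains a non-zero vector which is fixed
by some $e(\jj)$ and killed by all the $x_k$, so it is a quotient of
some $L_\jj$. The standard duality of $\Mm_Q$ reverses convolution
products \cite[Theorem 2.2]{LV11}, and thus permutes the $L_\jj$.
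Therefore \emph{every simple module embeds in some $L_\jj$}.

Put $\Vb:=\bigoplus_{\ii\in I^\beta}\hV_\ii$. The next theorem requires
the poles between the $V_i$ to be at most simple, which holds by
Theorem~\ref{Thm:poles}.

\begin{Thm}[{Kang-Kashiwara-Kim \cite[Section 3]{KKK18},
\cite[Section 4.3]{KKK15}}]\label{Thm:KKK}
The module $\Vb$ is a $(U_q,\hH)$-bimodule, on which $e(\ii)$ acts as
the projection to $\hV_\ii$ and $x_k$ acts as $t_k$. It is flat over
$\hH$. The functors $\Vb\otimes_{\hH}-$ define an exact monoidal functor
$\F=\F_Q\colon\Mm_Q\to\Cc_Q$ with the following properties.
\begin{enumerate}
\item It induces a bijection between the classes of simple objects.
\item It sends the dual root module $S(\alpha)\in\Mm_{Q,\alpha}$ to
$V(M(\alpha))$ for each $\alpha\in\cR^+$.
\end{enumerate}
\end{Thm}

By definition, we have $\F(L_\jj)\cong V_\jj$.

\subsection{Proof of the equivalence}

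\begin{Thm}\label{Thm:equiv}
We have $\Cc_Q=\bigoplus_\beta\Cc_{Q,\beta}$, and $\F$ restricts to an
equivalence $\Mm_{Q,\beta}\simeq\Cc_{Q,\beta}$ for each $\beta$. Hence
$\F\colon\Mm_Q\to\Cc_Q$ is a monoidal equivalence.
\end{Thm}

\begin{proof}
For $\lambda\in\lP^+_{Q,\beta}$, Theorems~\ref{Thm:Weyl}~(2) and
\ref{Thm:KKK}~(2) give $[W(\lambda)]=[\F(M)]$ for some
$M\in\Mm_{Q,\beta}$. So every composition factor of $W(\lambda)$,
including $L(\lambda)$, comes from a simple object of $\Mm_{Q,\beta}$.
By Theorem~\ref{Thm:KKK}~(1), it follows that $\F$ matches the simple
objects of $\Mm_{Q,\beta}$ with those of $\Cc_{Q,\beta}$, and that
$W(\lambda)\in\Cc_{Q,\beta}$. Lemma~\ref{Lem:link} now yields the direct
sum decomposition.

Consider the left exact functor $\Gg:=\Hom(\Vb,-)$ from $\Cc_{Q,\beta}$
to $\hH$-modules, and the natural map
\[
\eta_M\colon M\to\Gg\F(M),\qquad m\mapsto(v\mapsto v\otimes m)
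\]
for $M\in\Mm_{Q,\beta}$. If $M_0$ is its kernel, then the injection
$\F(M_0)\to\F(M)$ is zero. As $\F$ is exact and kills no simple module,
we get $M_0=0$. Thus $\eta$ is injective. For an exact sequence
$0\to M'\to M\to M''\to0$, the snake lemma then gives an exact sequence
\[
0\to\Cok\eta_{M'}\to\Cok\eta_M\to\Cok\eta_{M''}.
\]
So the class of modules $M$ for which $\eta_M$ is bijective is closed
under submodules and extensions. It contains each $L_\jj$, because
Proposition~\ref{Prop:key} gives
\[
\dim\Gg(V_\jj)=|I^\beta|\cdot\beta!=d!=\dim L_\jj.
\]
Hence it contains all the simple modules, and $\eta$ is an isomorphism.

Let $S$ be a simple $\hH$-module, and embed it in some $L_\jj$. As
$\eta$ is an isomorphism, the map $\Gg\F(L_\jj)\to\Gg\F(L_\jj/S)$ is
surjective. Therefore $\Ext^1(\Vb,\F(S))$ embeds in
$\Ext^1(\Vb,V_\jj)$, which is zero by Proposition~\ref{Prop:key}. It
follows that $\Ext^1(\Vb,-)$ vanishes on $\Cc_{Q,\beta}$. So $\Gg$ is
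exact, and it takes values in $\Mm_{Q,\beta}$. The evaluation map
$\F\Gg(X)\to X$ is inverse to $\F(\eta_S)$ when $X=\F(S)$. By induction
on the length, it is bijective for every $X\in\Cc_{Q,\beta}$.
\end{proof}

\section{Application to the convolution algebra}\label{Sec:conv}

In this section, we fix $\beta=\sum_id_i\alpha_i$ and prove
Theorem~\ref{theo:main}.

\subsection{Nakajima's construction}
Let $E$ be the space of representations of $Q$ of dimension vector
$\beta$. The group $G=\prod_iGL_{d_i}(\C)$ acts on it with finitely many
orbits. Let $T\subset G$ be the diagonal torus. Let $\M$ be the smooth
graded quiver variety of the $\ell$-weight
$\sum_id_i\varpi_{M(\alpha_i)}$. It is the fixed locus of a
one-dimensional torus $\T$ in an ordinary quiver variety. By
\cite[Theorem 9.11]{HL15}, the corresponding affine graded quiver
variety is $E$. We thus have a projective $G$-equivariant morphism
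$\pi\colon\M\to E$, and we put $Z:=\M\times_E\M$. Since $E^T=\{0\}$, the
variety $C:=\M^T$ is smooth and projective, and $Z^T=C\times C$.

The group $\mathbb G(\beta)$ of the introduction is $G\times\T$, and
$\T$ acts trivially on $Z$. So the completed convolution algebra is
\[
\Aa=\Aa_\beta=K^G(Z)\otimes_{R(G)}\hR.
\]
Here we identify $\hR$ with the completion of $R(G)$ at the augmentation
ideal, by writing the standard characters of $T$ as $1+x_{i,s}$. The
completion of $R(T)$ is $\hR_T=\kk[\![x_{i,s}]\!]$. It acts on each
$\hV_\ii$, with $x_{i,1},\ldots,x_{i,d_i}$ acting as the variables $t_k$
for which $i_k=i$. This extends the action of the center of $\hH$.

\begin{Thm}[Nakajima]\label{Thm:Nakajima}
With this notation, we have the following.
\begin{enumerate}
\item The homomorphism of \cite[Theorem 9.4.1]{Nakajima01} induces, by
localization to the $\T$-fixed points, an algebra homomorphism
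$\Phi\colon U_q\to\Aa$.
\item \cite[Theorem 6.12]{Nakajima01t} For $\ii\in I^\beta$, the
$(U_q,\hR_T)$-bimodule $\hV_\ii$ is the completed
$(T\times\T)$-equivariant $K$-group of a tensor product variety whose
fixed locus is $C$. The algebra $\Aa\otimes_{\hR}\hR_T$ acts on it by
convolution, and $U_q$ acts through $\Phi$.
\item \cite[Sections 7.3, 7.4]{Nakajima01} The class of the diagonal of
$C$ lies in the image of $K(C)\otimes K(C)\to K(C\times C)$.
\end{enumerate}
\end{Thm}

We use the standard properties of equivariant $K$-theory found in
\cite[Chapters 5, 6]{CG97}. In particular, let $L$ be a linear algebraic
group whose reductive quotient is a product of general linear groups,
and $S\subset L$ a maximal torus. Then $R(S)$ is free of finite rank
over $R(L)$, and for every $L$-variety $X$ we have
\begin{equation}\label{Eq:torus}
K^S(X)=R(S)\otimes_{R(L)}K^L(X).
\end{equation}

\subsection{Torsion-freeness}
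We say that $X$ is \emph{paved over} $Y$ if it has a finite filtration
by closed subsets whose successive differences are affine space bundles
over connected components of $Y$. Let $\C^\times$ act on a smooth
quasi-projective variety. By Bia{\l}ynicki-Birula~\cite{BB73}, the set
of points having a limit as $z\to0$ is paved over the fixed locus,
equivariantly for any commuting torus. The same holds for $z\to\infty$.

We say that $Y$ has the \emph{K\"unneth property} if
$K(Y)\otimes K(Y')\to K(Y\times Y')$ is surjective for every variety
$Y'$. The variety $C$ has this property, by
Theorem~\ref{Thm:Nakajima}~(3) and \cite[Theorem 5.6.1]{CG97}. By the
localization sequence and homotopy invariance, it passes from $Y$ to
open subsets of $Y$ and to varieties paved over $Y$. It also passes from
$B\times Y$ to $Y$ when $B$ is smooth and non-empty: pull a class back
to $B\times Y\times Y'$, decompose it, and restrict to a point of $B$.

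\begin{Lem}\label{Lem:Kunneth}
Let $x\in E$ have stabilizer $G_x$ and fiber $\M_x=\pi^{-1}(x)$. Then
the exterior product
$K^{G_x}(\M_x)\otimes_{R(G_x)}K^{G_x}(\M_x)\to K^{G_x}(\M_x\times\M_x)$
is surjective.
\end{Lem}

\begin{proof}
Decompose the representation $x$ into indecomposables
$M_1\oplus\cdots\oplus M_m$. As $Q$ is a Dynkin quiver, we have
$\End(M_k)=\C$, and we can order the summands so that
$\Ext^1(M_k,M_l)=0$ for $k\ge l$. The torus $S=(\C^\times)^m$ which
rescales the summands is a maximal torus of $G_x$, and we may assume
$S\subset T$. By \eqref{Eq:torus} and faithful flatness, it is enough to
prove the assertion with $S$ in place of $G_x$.

We first show that $\M_x^S$ has the K\"unneth property. Since $Q$ has no
oriented cycle, some generic cocharacter of $T$ contracts $E$ to $0$.
As $\pi$ is proper, it paves the smooth variety $\M^S$ over $C$. Let
$G'$ be the centralizer of $S$ in $G$. The orbit $G'x\cong G'/S$ is open
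in $E^S$, because each $M_k$ has no self-extension. Its inverse image in
$\M^S$ is an open subset isomorphic to $(G'/S)\times\M_x^S$. This proves
the claim.

Next, let $N\subset E$ be an $S$-stable complement to the tangent space
of $Gx$ at $x$. Then $N\cong\bigoplus_{k<l}\Ext^1(M_k,M_l)$ as an
$S$-module, so some generic cocharacter $\chi$ of $S$ contracts $x+N$ to
$x$ as $z\to0$. The action map $G\times(x+N)\to E$ is smooth at $(1,x)$,
and hence everywhere by equivariance and contraction. Therefore
$Y:=\pi^{-1}(x+N)$ is smooth. We have $Y^S=\M_x^S$, and $\M_x$ is
exactly the set of $y\in Y$ for which $\chi(z)y$ has a limit as
$z\to\infty$. Thus $\M_x$ is $S$-equivariantly paved over $\M_x^S$.

Consequently, $\M_x\times\M_x$ is filtered by affine space bundles over
products $C_1\times C_2$ of components of $\M_x^S$. By the first step,
each $K^S(C_1\times C_2)=R(S)\otimes K(C_1\times C_2)$ is spanned by
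exterior products. The localization sequence finishes the proof.
\end{proof}

\begin{Prop}\label{Prop:tf}
The $\hR$-module $\Aa$ is torsion-free.
\end{Prop}

\begin{proof}
For each orbit $O=Gx$, Reineke~\cite[Theorem 2.2]{Reineke03} gives a
parabolic subgroup $P\supset T$ and a $P$-stable linear subspace
$E'\subset E$ such that $F_O:=G\times_PE'\to E$ has image $\overline O$
and is an isomorphism over $O$. Consider the convolution
\[
*\colon K^G(\M\times_EF_O)\otimes K^G(F_O\times_E\M)\to K^G(Z).
\]
It factors through the $K$-group of the part of $Z$ over $\overline O$.
After restriction over $O=G/G_x$, it becomes the exterior product in
Lemma~\ref{Lem:Kunneth}. Restriction to an open subset is surjective, so
every class over $O$ is the restriction of a sum of such convolutions.
By the localization sequence and induction on the closed unions of
orbits, these convolutions span $K^G(Z)$ as $O$ varies.

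In particular, we can write $1=\sum_sa_s*b_s$, where the $s$-th term
belongs to an orbit $O_s$. The $R(G)$-linear map
\[
K^G(Z)\to\bigoplus_{s,u}K^G(F_{O_s}\times_EF_{O_u}),\qquad
c\mapsto(b_s*c*a_u)_{s,u}
\]
is injective, because $c=\sum_{s,u}a_s*(b_s*c*a_u)*b_u$.

For two orbits $O,O'$, the group
$K^G(F_O\times_EF_{O'})=K^P(E'\times_EF_{O'})$ embeds in
$K^T(E'\times_EF_{O'})$ by \eqref{Eq:torus}. Take a Borel subgroup
between $T$ and $P$. Over each of its orbits in the flag variety
underlying $F_{O'}$, the variety $E'\times_EF_{O'}$ is a vector bundle.
By the cellular fibration lemma \cite[Lemma 5.5.1]{CG97},
$K^T(E'\times_EF_{O'})$ is free over $R(T)$. Thus $K^G(Z)$ embeds in a
free $R(G)$-module. As $\hR$ is flat over $R(G)$, the module $\Aa$
embeds in a free $\hR$-module.
\end{proof}

\subsection{Finite-dimensional modules}
Put $\Bb:=\End_{\hH}(\Vb)$. This is a finite $\hR$-algebra, and it
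receives a homomorphism from $U_q$.

\begin{Thm}\label{Thm:block}
The action of $\Aa$ on $\Vb$ gives an isomorphism $\Aa\cong\Bb$. The
functor $\Vb\otimes_{\hH}-$ is an equivalence
$\hH\modfg\simeq\Aa\modfg$, and the pullback $\Phi^*$ is an equivalence
$\Aa\modfd\simeq\Cc_{Q,\beta}$.
\end{Thm}

\begin{proof}
The right $\hH$-module $\Vb$ is finitely generated and flat, hence
projective. It is a generator, since $\F$ kills no simple module. So it
defines a Morita equivalence between $\hH$ and $\Bb$. By
Theorem~\ref{Thm:equiv}, the pullback $\Bb\modfd\to\Cc_{Q,\beta}$ is
then an equivalence. It remains to prove $\Aa\cong\Bb$.

Let $\mathbb K$ be the fraction field of $\hR_T$, fix $\ii\in I^\beta$,
and consider
\[
U_q\otimes\mathbb K\to\Aa\otimes_{\hR}\mathbb K\to
\End_{\mathbb K}(\hV_\ii\otimes_{\hR_T}\mathbb K).
\]
The composite is surjective by Burnside's theorem, because a tensor
product of $\ell$-fundamental modules with generic spectral parameters
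is absolutely simple \cite{Kashiwara02}. By the localization theorem,
the middle term is $K(C\times C)\otimes\mathbb K$, and
$\hV_\ii\otimes_{\hR_T}\mathbb K$ is $K(C)\otimes\mathbb K$. The
K\"unneth property gives $\dim K(C\times C)\le(\dim K(C))^2$. Hence the
second arrow is bijective and the first is surjective.

The surjectivity of the first arrow means that every element of $\Aa$,
multiplied by a suitable non-zero element of $\hR$, lies in
$\hR\,\Phi(U_q)$. As $\Vb$ is torsion-free over $\hR$, the action of
$\Aa$ commutes with that of $\hH$. We obtain a homomorphism of
$\hR$-algebras $\Aa\to\Bb$. Its kernel is torsion by the injectivity of
the second arrow, so it is zero by Proposition~\ref{Prop:tf}.

Finally, $\Cc_{Q,\beta}$ is closed under $U_q$-submodules. By the first
paragraph, every $U_q$-submodule of a finite-dimensional $\Bb$-module is
therefore a $\Bb$-submodule. Applying this to the $U_q$-submodule of
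$\Bb/\rr\Bb$ generated by $1$, we see that $U_q\to\Bb/\rr\Bb$ is
surjective. This map factors through $\Aa$, so $\Aa\to\Bb$ is surjective
by Nakayama's lemma.
\end{proof}

Each $X\in\Aa\modfg$ is the inverse limit of the finite-dimensional
modules $X/\rr^nX$. Hence $\Phi^*$ extends to a fully faithful functor
$\Aa\modfg\to\Pro\Cc_\g$, which we omit from the notation.

\subsection{Affine highest weight structure}
Let $A$ be a finite $\hR$-algebra, whose simple modules $L_\mu$ are
labelled by a poset $(\Pi,\preceq)$. Let $P(\mu)$ be the projective
cover of $L_\mu$.

\begin{Def}[Kleshchev~\cite{Kleshchev15}]\label{Def:hw}
We call $A\modfg$ an \emph{affine highest weight category} if each
$P(\mu)$ has a non-zero quotient $\Delta(\mu)$, the \emph{standard
module}, such that:
\begin{enumerate}
\item $\End\Delta(\mu)$ is a ring of formal power series in finitely
many variables, over which $\Delta(\mu)$ is free of finite rank;
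\item the reduction $\bar\Delta(\mu)$ of $\Delta(\mu)$ modulo the
maximal ideal of this ring, the \emph{proper standard module}, has only
factors $L_\nu$ with $\nu\prec\mu$ in its radical;
\item the kernel of $P(\mu)\to\Delta(\mu)$ has a finite filtration by
modules $\Delta(\nu)$ with $\nu\succ\mu$.
\end{enumerate}
\end{Def}

Such a structure exists if and only if $A$ is affine quasi-hereditary
\cite[Theorem 6.7]{Kleshchev15}. The \emph{proper costandard module}
$\bar\nabla(\mu)$ is then characterized by
$\dim\Ext^n_A(\Delta(\nu),\bar\nabla(\mu))=\delta_{n,0}\delta_{\nu,\mu}$
for all $n\ge0$ and $\nu\in\Pi$.

\begin{Thm}[Kato~\cite{Kato14},
Brundan-Kleshchev-McNamara~\cite{BKM14}]\label{Thm:KBKM}
The category $\hH\modfg$ is an affine highest weight category for some
order $\preceq$ on $\lP^+_{Q,\beta}$. For
$\mu=\sum_\alpha m_\alpha\varpi_{M(\alpha)}$, both $\bar\Delta(\mu)$ and
$\bar\nabla(\mu)$ are convolution products of the modules
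$S(\alpha)^{\circ m_\alpha}$, taken in suitable orders.
\end{Thm}

These references treat graded modules. For the passage to the
completion, see \cite[Theorem 4.6]{Fujita18}.

We recall two more kinds of Weyl modules. For $\mu\in\lP^+$, the
\emph{dual local Weyl module} is $W^\vee(\mu):=W({}^*\mu)^*$. Let
$\mathbb W$ be the global Weyl module of highest weight $\cl(\mu)$
\cite{CP01}. Homomorphisms from $\mathbb W$ to $X\in\Cc_\g$ correspond
to the vectors of weight $\cl(\mu)$ killed by all the Drinfeld
generators $e_{i,r}$. The ring $\End_{U_q}\mathbb W$ consists of
partially symmetric Laurent polynomials, and the highest weight space of
$\mathbb W$ is free of rank one over it. The $\ell$-weight $\mu$
determines a maximal ideal $\mm_\mu$ of this ring, with
$\mathbb W/\mm_\mu\mathbb W=W(\mu)$. The \emph{deformed local Weyl
module} is $\hW(\mu):=\varprojlim_n\mathbb W/\mm_\mu^n\mathbb W$.

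\begin{Thm}\label{Thm:hw}
The category $\Aa\modfg$ is an affine highest weight category for
$(\lP^+_{Q,\beta},\le)$, with simple modules $L(\mu)$ and
\[
\Delta(\mu)\cong\hW(\mu),\qquad\bar\Delta(\mu)\cong W(\mu),\qquad
\bar\nabla(\mu)\cong W^\vee(\mu).
\]
In particular, $\Aa$ is affine quasi-hereditary.
\end{Thm}

\begin{proof}
We transport the structure in Theorem~\ref{Thm:KBKM} to $\Aa\modfg$ by
Theorem~\ref{Thm:block}. By Theorems~\ref{Thm:Weyl}~(2) and
\ref{Thm:KKK}~(2), we have
\begin{equation}\label{Eq:class}
[\bar\Delta(\mu)]=[\bar\nabla(\mu)]=[W(\mu)].
\end{equation}
Write $L(\mu)=L_{\sigma(\mu)}$ for a permutation $\sigma$ of the finite
set $\lP^+_{Q,\beta}$. Then \eqref{Eq:class} gives
$\sigma(\mu)\preceq\mu$ for all $\mu$, so $\sigma$ is the identity.

Fix $\mu$, and let $\Sigma\subset\Cc_{Q,\beta}$ be the Serre subcategory
generated by $W(\mu)$. Both $\Delta(\mu)$ and $\hW(\mu)$ are inverse
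limits of objects of $\Sigma$. Let $X\in\Sigma$. It has no factor
$L(\nu)$ with $\nu\succ\mu$, so $\Hom(\Delta(\mu),X)=\Hom(P(\mu),X)$.
Moreover, its weights are at most $\cl(\mu)$, and $\mu$ is its only
possible $\ell$-weight over $\cl(\mu)$. So $\Hom(\hW(\mu),X)=X_\mu$.
Thus the two functors are exact on $\Sigma$, and both have dimension
$[X:L(\mu)]$. Lifting $\Delta(\mu)\to L(\mu)$ successively to the
modules $\mathbb W/\mm_\mu^n\mathbb W$, we get a map
$\Delta(\mu)\to\hW(\mu)$. It induces a bijection on $\Hom(-,X)$ for
simple $X\in\Sigma$, hence for all $X\in\Sigma$. So it is an
isomorphism. The formula $\Hom(\hW(\mu),X)=X_\mu$ also shows that
$\End\hW(\mu)$ is the $\mm_\mu$-adic completion of
$\End_{U_q}\mathbb W$. Therefore $\bar\Delta(\mu)\cong W(\mu)$.

By its defining property, $\bar\nabla(\mu)$ has simple socle $L(\mu)$.
So ${}^*\bar\nabla(\mu)$ has simple head $L({}^*\mu)$, and its class is
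$[W({}^*\mu)]$. It is thus generated by its one-dimensional highest
weight space, and is a quotient of $W({}^*\mu)$ of the same dimension.
This proves $\bar\nabla(\mu)\cong W^\vee(\mu)$.

It remains to replace $\preceq$ by the Nakajima order in
Definition~\ref{Def:hw}. Condition (2) holds by
Theorem~\ref{Thm:Weyl}~(1). The multiplicity of $\Delta(\nu)$ in a
standard filtration of $P(\mu)$ is
$\dim\Hom(P(\mu),\bar\nabla(\nu))=[W(\nu):L(\mu)]$. For $\nu\neq\mu$,
this vanishes unless $\nu>\mu$, which is condition (3).
\end{proof}

\end{document}
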